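\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\snm}{S^{n-1}}
\newcommand{\om}{\omega}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{An elementary proof of the characterization of limited data
artifacts for the generalized Radon transform in $\rn$}
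\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frikel and Quinto described which singularities are recovered, and which can
be added, when filtered backprojection with a pseudodifferential filter is
applied to weighted hyperplane integrals from a limited set of directions. We
give a short proof of their theorem, in its full generality, that does not use
Fourier integral operators. When hyperplanes are parametrized by slope and
intercept, the reconstruction operator becomes a single integral whose phase
is linear in each of its four variables. Each variable yields one condition on
the singularities of the reconstruction, and these conditions locate the
artifacts. One substitution in the same integral gives the symbol that governs
the visible singularities.
\end{abstract}

\section{Introduction}

In this article, we revisit filtered backprojection from limited data for the
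weighted hyperplane transform in $\rn$, $n\ge2$. Let $\Xi=\snm\times\R$, and
for $(\om,s)\in\Xi$ let $H(\om,s)=\{x\in\rn: x\cdot\om=s\}$. Given smooth
weights $\mu$ and $\nu$ on $\snm\times\rn$, the generalized Radon transform
and the backprojection are
\[
R_\mu f(\om,s)=\int_{H(\om,s)}f(x)\mu(\om,x)\dd x,\qquad
R_\nu^*g(x)=\int_{\snm}g(\om,x\cdot\om)\nu(\om,x)\dd\om .
\]
If data are available only for $\om$ in a closed set $A\subset\snm$, with
characteristic function $\chi_A$, the reconstruction is
\[
\Lc_Af=R_\nu^*P\chi_AR_\mu f,
\]
where the filter $P$ is a pseudodifferential operator on $\Xi$. The problem is
to compare the wavefront sets of $\Lc_Af$ and $f$.

In the plane, and for the standard filters, the streak artifacts of $\Lc_A$
were described by Katsevich \cite{Ka} and by Frikel and Quinto \cite{FQ13},
and their strength was analyzed by Nguyen \cite{Ng1,Ng2}. The theorem for all
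dimensions, weights, filters and sets $A$ is due to Frikel and Quinto
\cite[Theorem 5.4]{FQ}. Their upper bound for $\WF(\Lc_Af)$ follows
singularities through the canonical relations of $R_\mu$ and $R_\nu^*$, using
the H\"ormander--Sato lemma and H\"ormander's theorem on products of
distributions. Their lower bound uses the composition calculus of Fourier
integral operators and the half-density symbol computation of \cite{Qu}. Later
work on other data sets and transforms \cite{BFJQ,QR} also rests on Fourier
integral operators. We know of no other proof of the general theorem.

The proof given here needs none of these tools. It starts from the observation
that the equation of a hyperplane is linear in its slope and intercept. In
those coordinates the kernel of $R_\nu$ is a weighted superposition of plane
waves, so the action of an arbitrary filter can be read off from the
definition of its symbol. This gives one explicit formula for $\Lc_A$, and
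both bounds follow from it directly. All that we quote are three textbook
facts, stated in Section \ref{sec:notation}, none of which concerns Radon
transforms.

Several ingredients are known. The coordinates are those of the affine, or
transversal, Radon transform \cite{St,Ru}. Writing filtered backprojection as
an oscillatory integral and passing to the frequency variable goes back to
Beylkin \cite{Be} and to Kuchment, Lancaster and Mogilevskaya \cite{KLM}. The
closest arguments are those of \cite{Ka,FQ13,Ng1,Ng2}, which use such
integrals in the plane for specific filters acting in $s$ alone. Our estimates
are the usual nonstationary phase estimates of \cite[Chapter 8]{Ho1}, and the
splitting of $\chi_A$ in the last step is taken from \cite{FQ}. Our
contribution is to show that, in these coordinates, the explicit method
handles the general theorem in a few lines.

Section \ref{sec:notation} fixes notation. Section \ref{sec:formula} presents
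the formula and its two consequences, and Section \ref{sec:char} states the
characterization. All proofs are collected in the appendix.

\section{Notation}\label{sec:notation}

We use the standard spaces $\Dc$, $\Ec$, $\Dc'$, $\Ec'$ and write pairings
with distributions as integrals. We put
$\hat v(\zeta)=\int e^{-iz\cdot\zeta}v(z)\dd z$ and $\jb\zeta=1+|\zeta|$. The
class $S^m$ consists of the smooth functions $a(z,\zeta)$ with
$\partial_z^\beta\partial_\zeta^\gamma a=O(\jb\zeta^{m-|\gamma|})$ locally
uniformly in $z$. A symbol in $S^m$ is \emph{elliptic} at a covector if
$|a|\ge c|\zeta|^m$, with $c>0$, for large $\zeta$ in a conic neighborhood of
that covector. An operator is \emph{smoothing} if its kernel is smooth.

Throughout, $P:\Ec'(\Xi)\to\Dc'(\Xi)$ is a pseudodifferential operator of
order $m$, not necessarily classical or properly supported. Its top order
symbol, defined modulo $S^{m-1}$, is denoted by $p$. We use the following
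facts; see \cite[Lemma 8.1.1 and its proof]{Ho1} for the first and
\cite[Section 18.1]{Ho3} or \cite[Chapter I]{Sh} for the others.

\begin{enumerate}[(F1)]
\item If $\zeta_0\ne0$ and $(z_0,\zeta_0)\notin\WF(v)$, then there are a
compact neighborhood $K$ of $z_0$ and a conic neighborhood $\Gamma$ of
$\zeta_0$ with the following property. For each $N$ there are $C$ and $M$ such
that $|\widehat{uv}(\zeta)|\le C\|u\|_{C^M}\jb\zeta^{-N}$ for all
$\zeta\in\Gamma$ and all smooth $u$ supported in $K$.

\item The transpose $P^t$ has a kernel that is smooth off the diagonal. In any
chart, up to a smoothing operator and for a suitable representative $p$,
\[
P^tG(z)=(2\pi)^{-n}\int e^{-iz\cdot\zeta}p(z,\zeta)\hat G(-\zeta)\dd\zeta .
\]

\item If $c\in S^k$, then the kernel $\int e^{i(x-y)\cdot\xi}c(x,y,\xi)\dd\xi$
defines a pseudodifferential operator on $\rn$ with top order symbol
$(2\pi)^nc(x,x,\xi)$. If a pseudodifferential operator $T$ is elliptic at a
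covector and $f\in\Ec'(\rn)$, then that covector lies in $\WF(Tf)$ if and only
if it lies in $\WF(f)$.
\end{enumerate}

It is convenient to allow any bounded measurable $h(\om)$ in place of
$\chi_A$. For $f\in\Ec'(\rn)$, the product $hR_\mu f\in\Ec'(\Xi)$ is the
functional\footnote{This agrees with the product used in \cite{FQ}. The two
coincide for smooth $h$, and both are continuous under $L^1$ convergence of
$h$. For the product in \cite{FQ}, this is because functions of $\om$ that
converge in $L^1$ converge in H\"ormander's space $\Dc'_\Gamma(\Xi)$, where
$\Gamma$ is the set of covectors with no $\mathrm{d}s$ component.}
$G\mapsto\iint h(\om)\mu(\om,y)G(\om,y\cdot\om)f(y)\dd y\dd\om$. Since
$R_\nu^*$ is the transpose of $R_\nu:\Dc(\rn)\to\Dc(\Xi)$, the operator
$\Lc_h=R^*_\nu PhR_\mu$ maps $\Ec'(\rn)$ to $\Dc'(\rn)$, and for
$\phi\in\Dc(\rn)$,
\begin{equation}\label{dual}
\int\phi\,\Lc_hf\dd x=\iint h(\om)\mu(\om,y)\,
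(P^tR_\nu\phi)(\om,y\cdot\om)\,f(y)\dd y\dd\om .
\end{equation}

For $v\in H(\om,0)=T_\om\snm$, let $v\dd\om$ be the covector at $\om$ given by
the inner product with $v$. With $\pi_\om(x)=x-(x\cdot\om)\om$, we set
\[
\lambda(\om,x,\alpha)=\bigl(\om,x\cdot\om;\
\alpha[\mathrm{d}s-\pi_\om(x)\dd\om]\bigr)\in T^*(\Xi).
\]

\section{The local formula}\label{sec:formula}

Write $x=(x',x_n)$. Over the hemisphere $\om_n>0$ we use the coordinates
\[
q=\om'/\om_n\in\R^{n-1},\qquad r=s/\om_n\in\R,
\]
and we put $\bar q=(q,1)$ and $w=1/|\bar q|=\om_n$. Then $\om=w\bar q$, the
measure on the sphere is $w^n\dd q$, and $H(\om,s)=\{x: x\cdot\bar q=r\}$.
Differentiating $s-x\cdot\om=w(r-x\cdot\bar q)$ at a point where it vanishes,
we obtain
\begin{equation}\label{lambda}
\lambda(\om,x,\tau/w)=(q,x\cdot\bar q;\,-\tau x',\tau).
\end{equation}
At $\om=e_n$, that is, at $q=0$, we have $v\dd\om=v'\dd q$.

\begin{lemma}\label{lem:formula}
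Suppose that $h$ has compact support in the hemisphere $\om_n>0$. There is a
symbol $a(x,y,q,\tau)\in S^m$, with frequency variable $\tau\in\R$, such that,
up to a smoothing operator,
\begin{equation}\label{formula}
\begin{aligned}
\Lc_hf(x)&=\int_\R I(x,\tau)\dd\tau,\\
I(x,\tau)&=\iint e^{i\tau(x-y)\cdot\bar q}\,a(x,y,q,\tau)\,h(q)f(y)\dd y\dd q .
\end{aligned}
\end{equation}
The $\tau$-integral is taken after pairing with a test function of $x$, and it
then converges absolutely. For $q$ near $\supp h$,
\begin{equation}\label{diagonal}
a(x,x,q,\tau)\equiv\frac{w^{n-1}}{2\pi}\,\mu(\om,x)\nu(\om,x)\,
p\bigl(\lambda(\om,x,\tau/w)\bigr)\pmod{S^{m-1}}.
\end{equation}
\end{lemma}

The phase in \eqref{formula} is affine in each of $\tau$, $x$, $y$ and $q$. In
that order, these variables give the four conditions of the next proposition.

\begin{proposition}\label{prop:upper}
Let $h$ be bounded and measurable on $\snm$, let $f\in\Ec'(\rn)$, and let
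$(x_0,\xi_0\dd x)\in\WF(\Lc_hf)$. Then there are $\om_0\in\supp h$,
$y_0\in\rn$ and $\alpha\ne0$ such that
\begin{enumerate}[\rm(a)]
\item $(y_0-x_0)\cdot\om_0=0$;
\item $\xi_0=\alpha\om_0$;
\item $(y_0,\alpha\om_0\dd x)\in\WF(f)$;
\item $y_0=x_0$, or $(\om_0,\alpha(y_0-x_0)\dd\om)\in\WF(h)$.
\end{enumerate}
\end{proposition}

When $h$ is smooth, we can instead substitute $\xi=\tau\bar q$.

\begin{proposition}\label{prop:symbol}
If $h\in\Ec(\snm)$, then $\Lc_h$ is a pseudodifferential operator of order
$m+1-n$ with top order symbol
\begin{equation}\label{symbol}
\frac{(2\pi)^{n-1}}{|\xi|^{n-1}}\sum_{\om=\pm\xi/|\xi|}
h(\om)\mu(\om,x)\nu(\om,x)\,p\bigl(\lambda(\om,x,\xi\cdot\om)\bigr).
\end{equation}
\end{proposition}

\section{Characterization of visible singularities and added artifacts}
\label{sec:char}

For $A\subset\snm$, with interior $\intt(A)$ and boundary $\bd(A)$, we define
as in \cite{FQ}
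\begin{align*}
V^R_A&=\{\lambda(\om,x,\alpha):\om\in A,\ x\in\rn,\ \alpha\ne0\},\\
\Vc_A&=\{(x,\alpha\om\dd x):\om\in A,\ x\in\rn,\ \alpha\ne0\},
\end{align*}
and $\WF_A(f)=\WF(f)\cap\Vc_A$. The set of possible artifacts is
\begin{multline*}
\Ac_{\bd(A)}(f)=\{(x+tv,\alpha\om\dd x):\ \om\in\bd(A),\ t\ne0,\ \alpha\ne0,\
v\in H(\om,0),\\
(x,\alpha\om\dd x)\in\WF(f),\ (\om,v\dd\om)\in\WF(\chi_A)\}.
\end{multline*}

\begin{theorem}[Frikel and Quinto \cite{FQ}]\label{thm:main}
For smooth weights $\mu$ and $\nu$, a pseudodifferential operator $P$, a
closed set $A\subset\snm$ with nonempty interior, and $f\in\Ec'(\rn)$, one has
\begin{equation}\label{upper}
\WF(\Lc_Af)\subset\WF_A(f)\cup\Ac_{\bd(A)}(f).
\end{equation}
Suppose in addition that $\mu>0$ and $\nu>0$, that $p$ is elliptic on $V_A^R$,
and that one of the following holds:
\begin{enumerate}[\rm(i)]
\item $A\cap(-A)=\emptyset$;
\item $A=-A$, and $p$ is real and of one sign on $V_A^R$.
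\end{enumerate}
Then
\begin{equation}\label{equality}
\WF_{\intt(A)}(\Lc_Af)=\WF_{\intt(A)}(f).
\end{equation}
\end{theorem}

\begin{remark}
In case (i), the proof needs only that $\mu$ and $\nu$ vanish nowhere. It
therefore also gives the planar statement \cite[Corollary 4.1]{FQ}.
\end{remark}

\begin{remark}
If $h$ is a smooth cutoff supported in $A$, then $\WF(h)=\emptyset$, and
Proposition \ref{prop:upper} gives $\WF(\Lc_hf)\subset\WF_A(f)$. Together with
\eqref{symbol}, this is the artifact reduction result \cite[Theorem 6.1]{FQ}.
\end{remark}

\begin{remark}
Convolution filters such as $|D_s|^{n-1}$ need not be pseudodifferential
operators on $\Xi$ in the strict sense, but they are covered as well. Let
$P=p(D_s)$, where $p$ is locally bounded and agrees with a symbol of order $m$
outside a compact set. Then
\[
P^tR_\nu\phi(\om,s)=\frac1{2\pi}\iint e^{i\alpha(x\cdot\om-s)}p(\alpha)
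\nu(\om,x)\phi(x)\dd x\dd\alpha .
\]
A compactly supported part of $p$ contributes a smoothing operator to
\eqref{dual}, so we may take $p\in S^m$. Setting $\alpha=\tau/w$ gives Lemma
\ref{lem:formula} with $a=w^{n-1}\mu(\om,y)\nu(\om,x)p(\tau/w)/2\pi$. The
other proofs use $P$ only through that lemma.
\end{remark}

\section{Concluding remarks}

Both parts of Theorem \ref{thm:main} come from the single formula
\eqref{formula}. Because the cutoff $h$ is arbitrary, the upper bound also
disposes of the error term in the proof of \eqref{equality}, and cases (i) and
(ii) are treated together. The simplification does depend on the geometry: it
uses that the surfaces are hyperplanes and that the cutoff depends only on
their direction. For other transforms and data sets, the framework of
\cite{FQ,BFJQ,QR} remains the more flexible one.

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:formula}]
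Take a smooth function $\kappa(\om)$, compactly supported in the hemisphere
and equal to $1$ near $\supp h$. In \eqref{dual}, the function $P^tR_\nu\phi$
is evaluated only over $\supp h$. There we may replace $R_\nu\phi$ by
$G=\kappa R_\nu\phi$, and $P^t$ by the integral in (F2) in the coordinates
$z=(q,r)$. Indeed, by (F2) the error has the form
\[
\int_\Xi k(z,\tilde z)R_\nu\phi(\tilde z)\dd\tilde z
=\int R_\nu^*[k(z,\cdot)](x)\,\phi(x)\dd x
\]
with $k$ smooth, and this contributes a smoothing operator to \eqref{dual}.

Put $\tilde\nu=\kappa\nu/w$ and
$W(\theta,x)=\int e^{iq\cdot\theta}\tilde\nu(q,x)\dd q$. The function $W$ and
its $x$-derivatives decrease rapidly in $\theta$, locally uniformly in $x$.
Since $s=wr$, Fubini's theorem gives
\[
\hat G(-\eta,-\tau)
=\iint e^{iq\cdot\eta+i\tau x\cdot\bar q}\,\tilde\nu(q,x)\phi(x)\dd x\dd q
=\int e^{i\tau x_n}W(\eta+\tau x',x)\phi(x)\dd x .
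\]
We insert this in (F2) and, for fixed $\tau$ and $x$, substitute
$\eta=\theta-\tau x'$. The result is
\begin{equation}\label{filtered}
P^tG(q,r)=\frac1{2\pi}\int\left[\int e^{i\tau(x\cdot\bar q-r)}\,
b(x,q,r,\tau)\phi(x)\dd x\right]\mathrm{d}\tau,
\end{equation}
where
\[
b(x,q,r,\tau)=(2\pi)^{1-n}\int e^{-iq\cdot\theta}\,
p(q,r;\theta-\tau x',\tau)\,W(\theta,x)\dd\theta .
\]
For bounded $x$ we have
$\jb\tau\le\jb{(\theta-\tau x',\tau)}\le C\jb\tau\jb\theta$, and $W$ absorbs
all powers of $\jb\theta$. A $\tau$-derivative lowers the order of $p$ by one.
An $x'$-derivative does the same, at the cost of a factor $\tau$. Hence
$b\in S^m$. The same estimate, applied to
\[
p(q,r;\theta-\tau x',\tau)-p(q,r;-\tau x',\tau)
=\int_0^1\theta\cdot\partial_\eta p(q,r;u\theta-\tau x',\tau)\dd u,
\]
and Fourier inversion show that
$b\equiv\tilde\nu(q,x)\,p(q,r;-\tau x',\tau)$ modulo $S^{m-1}$.

Integration by parts in $x_n$ shows that the bracket in \eqref{filtered} and
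its $(q,r)$-derivatives decrease rapidly in $\tau$, locally uniformly. We may
therefore insert \eqref{filtered} in \eqref{dual}, with $r=y\cdot\bar q$, and
take the $\tau$-integral last. This gives \eqref{formula} with
\[
a(x,y,q,\tau)=\frac{w^n}{2\pi}\,\mu(\om,y)\,b(x,q,y\cdot\bar q,\tau),
\]
and \eqref{diagonal} follows from \eqref{lambda}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Suppose that no triple $(\om_0,y_0,\alpha)$ satisfies (a)--(d). We show that
every $(\om_0,y_0)\in\supp h\times\supp f$ has a neighborhood such that
$(x_0,\xi_0\dd x)\notin\WF(\Lc_{\psi h}(\rho f))$ for all smooth cutoffs
$\psi(\om)\rho(y)$ supported in it. Sufficiently fine partitions of unity on
the compact sets $\supp h$ and $\supp f$ then give
$(x_0,\xi_0\dd x)\notin\WF(\Lc_hf)$, a contradiction.

Choose orthonormal coordinates with $\om_0=e_n$, apply Lemma
\ref{lem:formula}, and absorb $\psi\rho$ into $a$. Thus we study
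\eqref{formula} for $x$ near $x_0$, with $a$ supported where $(q,y)$ is near
$(0,y_0)$. The neighborhoods required below do not depend on $a$.

\emph{The variable $\tau$.} If (a) fails, then $\Phi=(x-y)\cdot\bar q$ stays
away from zero. Integrating by parts $k$ times in $\tau$ replaces $a$ by
$(i/\Phi)^k\partial_\tau^ka\in S^{m-k}$. Since $f$ has finite order and $k$ is
arbitrary, \eqref{formula} is smooth near $x_0$.

Now assume that (a) holds. We treat the half-lines $\varepsilon\tau>0$,
$\varepsilon=\pm1$, separately. For $\alpha=\varepsilon|\xi_0|$, one of (b),
(c), (d) fails.

\emph{The variable $x$.} If (b) fails, then
$|\tau\bar q-\xi|\ge c(|\tau|+|\xi|)$ for small $q$ and for $\xi$ in a conic
neighborhood of $\xi_0$. Pair $I$ with $\phi(x)e^{-ix\cdot\xi}$, where $\phi$
is a cutoff at $x_0$. The $x$-integral
\[
e^{-i\tau y\cdot\bar q}\int e^{ix\cdot(\tau\bar q-\xi)}a\,\phi\dd x
\]
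and its $y$-derivatives are $O((1+|\tau|+|\xi|)^{-N})$ for every $N$. The
remaining integrations preserve the rapid decrease in $\xi$, so this half-line
contributes no singularity at $(x_0,\xi_0\dd x)$.

\emph{The variable $y$.} If (c) fails, apply (F1) to $f$ at
$(y_0,\varepsilon e_n)$. The $y$-integral in $I$ is
$e^{i\tau x\cdot\bar q}\,\widehat{af}(\tau\bar q)$, and $\tau\bar q\in\Gamma$
for small $q$. Every $C^M$ norm of $a$ is $O(\jb\tau^m)$, so this integral
decreases rapidly in $\tau$.

\emph{The variable $q$.} If (d) fails, then $(y_0-x_0)'\ne0$ by (a), and (F1)
applies to $h$ at $(0,\varepsilon(y_0-x_0)')$. The $q$-integral in $I$ is
$e^{i\tau(x_n-y_n)}\,\widehat{ah}(\tau(y-x)')$. For $(x,y)$ near $(x_0,y_0)$,
the vector $\tau(y-x)'$ lies in $\Gamma$ and has length at least $c|\tau|$. So
this integral also decreases rapidly in $\tau$.

In the last two cases, differentiating the integrand in $x$ or $y$ only
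replaces $a$ by another symbol with no larger support, to which the same
estimate applies. Hence $I$ and all its $x$-derivatives decrease rapidly on
the half-line, uniformly near $x_0$, and the contribution is smooth there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:symbol}]
Both $\Lc_h$ and \eqref{symbol} are linear in $h$. By a partition of unity and
a choice of orthonormal coordinates, we may assume that $h$ is supported in
$\om_n>0$. Up to a smoothing operator, we may also assume in \eqref{formula}
that $a=0$ for $|\tau|\le1$. Substitute $\xi=\tau\bar q$, so that
$\tau=\xi_n$, $q=\xi'/\xi_n$ and
$\mathrm{d}q\dd\tau=|\xi_n|^{1-n}\dd\xi$. The kernel takes the form in (F3),
with
\[
c(x,y,\xi)=|\xi_n|^{1-n}\,h(\xi'/\xi_n)\,a(x,y,\xi'/\xi_n,\xi_n).
\]
On the support of $c$, the quantity $|\xi_n|=w|\xi|$ is comparable to $|\xi|$,
so $c\in S^{m+1-n}$. Moreover, $\om=w\bar q$ is the one of $\pm\xi/|\xi|$ that
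lies in the hemisphere, and $\tau/w=\xi\cdot\om$. By \eqref{diagonal},
$(2\pi)^nc(x,x,\xi)$ equals \eqref{symbol} modulo $S^{m-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(x_0,\xi_0\dd x)\in\WF(\Lc_Af)$ and apply Proposition \ref{prop:upper}
with $h=\chi_A$. Then $\om_0\in A$, because $A$ is closed. If $y_0=x_0$, the
covector lies in $\WF_A(f)$. Otherwise $v=\alpha(y_0-x_0)\in H(\om_0,0)$
satisfies $(\om_0,v\dd\om)\in\WF(\chi_A)$, which forces $\om_0\in\bd(A)$.
Since $x_0=y_0-v/\alpha$, the covector lies in $\Ac_{\bd(A)}(f)$. This proves
\eqref{upper}.

Now let $\gamma=(x,\alpha\om\dd x)$ with $\om\in\intt(A)$ and $\alpha\ne0$. We
have $-\om\notin A$ in case (i), and $-\om\in\intt(A)$ in case (ii). In both
cases $\chi_A$ is constant near each of $\pm\om$, so some smooth $h$ agrees
with $\chi_A$ near these two points. Write
\[
\Lc_Af=\Lc_hf+\Lc_{\chi_A-h}f .
\]
Since $\pm\om\notin\supp(\chi_A-h)$, Proposition \ref{prop:upper}(b) shows
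that $\gamma\notin\WF(\Lc_{\chi_A-h}f)$. Near $\gamma$, the symbol
\eqref{symbol} of $\Lc_h$ consists of one elliptic term in case (i), and of
two elliptic terms of the same sign in case (ii). So $\Lc_h$ is elliptic at
$\gamma$, and by (F3),
\[
\gamma\in\WF(\Lc_Af)\iff\gamma\in\WF(\Lc_hf)\iff\gamma\in\WF(f).
\]
This proves \eqref{equality}.
\end{proof}

\end{document}
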